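\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FL}{\mathbf{FL}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\ld}{\backslash}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On MacNeille completions and the subformula property]{On MacNeille completions as a criterion for the subformula property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciabattoni, Galatos and Terui proved that a variety of FL-algebras defined by $\mathcal N_2$-equations is closed under MacNeille completions exactly when it has a structural sequent calculus that remains analytic under atomic assumptions. We remove the assumptions from this theorem. For residuated lattices, and for commutative FL-algebras, closure under completions follows from the ordinary subformula property, for arbitrary structural rules and with analytic cuts allowed. For all FL-algebras, it follows from the signed subformula property. We also prove that the existence of such a calculus is undecidable, and so is closure under MacNeille completions.
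\end{abstract}

\maketitle

\section*{Introduction}

\noindent In 1935, Gentzen showed that every theorem of classical or intuitionistic logic has a proof made of its own subformulas \cite{Gentzen}. His calculi separate the logical rules from the structural rules of exchange, weakening and contraction. Lambek dropped the latter \cite{Lambek}. With lattice connectives and constants, his system is the \emph{full Lambek calculus} $\FL$, and many substructural logics are obtained by adding structural rules to it. One would like to know which logics can be obtained in this way without losing the subformula property.

\medskip

\noindent This syntactic question has an algebraic side. Belardinelli, Jipsen and Ono proved cut elimination by a construction close to the MacNeille completion \cite{BJO}. Terui characterized the sets of structural rules that admit cut elimination, among the rules that act on the antecedent and leave the succedent alone \cite{Terui}.

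\medskip

\noindent Ciabattoni, Galatos and Terui then considered arbitrary structural rules, together with a class of equations, called $\mathcal N_2$, which can all be turned into such rules \cite{CGT}. These rules may be \emph{cyclic}: one formula may, for instance, occur on both sides of a premise. They proved that a variety defined by $\mathcal N_2$-equations is closed under MacNeille completions if and only if it has a \emph{strongly analytic} structural calculus. Strong analyticity concerns derivations from arbitrary, possibly infinite, sets of atomic assumptions. Such assumptions can describe any given algebra, which the theorems of the logic cannot do.

\medskip

\noindent Their theorem leaves two questions, which to our knowledge have remained open. The first is whether completions also characterize analyticity in Gentzen's sense, for proofs without assumptions. If a variety is not closed under completions, could some set of cyclic rules still prove all its theorems from their subformulas? Integrally closed residuated lattices are a test case. Gil-F\'erez, Lauridsen and Metcalfe gave them a cut-free calculus with a non-structural side condition, and observed that the analytic rules of \cite{CGT} cannot capture them \cite{GLM}. That observation does not cover other structural rules. The second question is whether the criterion can be decided from a finite set of equations.

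\medskip

\noindent We show that completions do characterize the ordinary subformula property for all $\mathcal N_2$-varieties of residuated lattices, and for all commutative $\mathcal N_2$-varieties of FL-algebras. The calculus may have infinitely many rules, it may use cuts on subformulas, and it only needs to have the right theorems. One case is not covered in this generality: non-commutative varieties whose equations use negations. There we obtain the characterization for the \emph{signed} subformula property only. The second question has a negative answer.

\medskip

\noindent Section~\ref{s:calculus} presents the calculi and their algebras. Section~\ref{s:n2} recalls the theorem of \cite{CGT} and introduces the finite unfoldings of an equation. In Section~\ref{s:toward}, we attach to each equation a theorem whose natural proof needs a formula that is not among its subformulas. Section~\ref{s:main} shows that a proof of this theorem from its subformulas forces a finite unfolding to hold, which gives the characterization (Theorem~\ref{t:main}). Section~\ref{s:undec} proves undecidability (Theorem~\ref{t:undec}).

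\section{Structural extensions of the full Lambek calculus}\label{s:calculus}

\subsection{Sequents and structural rules}

Formulas are built from variables and the constants $1,0$ with the connectives $\cdot,\ld,/,\wedge,\vee$. A \emph{sequent} has the form $\Gamma\Ra\Pi$, where $\Gamma$ is a finite sequence of formulas and $\Pi$ is empty or one formula. The rules of $\FL$ are those of Figure~\ref{f:fl}.

\begin{figure}[ht]
\begin{gather*}
\frac{}{A\Ra A}\qquad
\frac{\Gamma\Ra A\quad \Sigma,A,\Delta\Ra\Pi}{\Sigma,\Gamma,\Delta\Ra\Pi}\,(\mathrm{cut})\\[4pt]
\frac{\Sigma,\Delta\Ra\Pi}{\Sigma,1,\Delta\Ra\Pi}\qquad
\frac{}{\Ra 1}\qquad \frac{}{0\Ra}\qquad
\frac{\Gamma\Ra}{\Gamma\Ra 0}\\[4pt]
\frac{\Sigma,A,B,\Delta\Ra\Pi}{\Sigma,A\cdot B,\Delta\Ra\Pi}\,(\cdot\mathrm l)\qquad
\frac{\Gamma\Ra A\quad\Delta\Ra B}{\Gamma,\Delta\Ra A\cdot B}\,(\cdot\mathrm r)\\[4pt]
\frac{\Gamma\Ra A\quad\Sigma,B,\Delta\Ra\Pi}{\Sigma,\Gamma,A\ld B,\Delta\Ra\Pi}\,(\ld\mathrm l)\qquad
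\frac{A,\Gamma\Ra B}{\Gamma\Ra A\ld B}\,(\ld\mathrm r)\\[4pt]
\frac{\Gamma\Ra A\quad\Sigma,B,\Delta\Ra\Pi}{\Sigma,B/A,\Gamma,\Delta\Ra\Pi}\,(/\mathrm l)\qquad
\frac{\Gamma,A\Ra B}{\Gamma\Ra B/A}\,(/\mathrm r)\\[4pt]
\frac{\Sigma,A_i,\Delta\Ra\Pi}{\Sigma,A_1\wedge A_2,\Delta\Ra\Pi}\,(\wedge\mathrm l)\qquad
\frac{\Gamma\Ra A\quad\Gamma\Ra B}{\Gamma\Ra A\wedge B}\,(\wedge\mathrm r)\\[4pt]
\frac{\Sigma,A,\Delta\Ra\Pi\quad\Sigma,B,\Delta\Ra\Pi}{\Sigma,A\vee B,\Delta\Ra\Pi}\,(\vee\mathrm l)\qquad
\frac{\Gamma\Ra A_i}{\Gamma\Ra A_1\vee A_2}\,(\vee\mathrm r)
\end{gather*}
\caption{The calculus $\FL$}\label{f:fl}
\end{figure}

\begin{definition}[Structural rules]
A \emph{structural rule} is a rule scheme with finitely many premises and no connectives or constants. Its antecedents are lists of metavariables for formulas or for sequences of formulas. Each of its succedents is empty, a metavariable for formulas, or a metavariable for succedents. For any set $R$ of structural rules, $\FL_R$ is the extension of $\FL$ by $R$.
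\end{definition}

\noindent The formulas of an antecedent are \emph{negative} and a succedent is \emph{positive}. Signs pass to immediate subformulas, and are reversed for the denominator $A$ of $A\ld B$ and of $B/A$.

\begin{definition}[Subformula properties]
A proof is \emph{inside} a set $S$ if all its formulas belong to $S$. The calculus $\FL_R$ has the \emph{subformula property} if every provable sequent has a proof inside the set of its subformulas. It has the \emph{signed subformula property} if this proof can be chosen with only negative subformulas in antecedents and only positive ones in succedents.
\end{definition}

\begin{remark}
Cut is itself a structural rule, so admissibility of cut means nothing unless $R$ is restricted. Suppose that cut is admissible and that, in each rule of $R$, the metavariables of the premises occur in the conclusion. Then the subformula property holds. If they occur on the same side of the conclusion, the signed property holds.
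\end{remark}

\subsection{FL-algebras and valuations}

A \emph{residuated lattice} is a lattice with a monoid structure and two operations such that $xy\le z$ iff $y\le x\ld z$ iff $x\le z/y$. Its product preserves all existing joins in each argument. An \emph{FL-algebra} is a residuated lattice with an arbitrary element $0$. We refer to \cite{GJKO} for these algebras and their MacNeille completions.

A sequent is read as an inequation: commas are products, an empty antecedent is $1$ and an empty succedent is $0$. Reading metavariables as variables turns a structural rule into a \emph{structural quasi-equation}. We write $\Q(R)$ for the class of FL-algebras that satisfy the quasi-equations of $R$. By the Lindenbaum construction, a sequent is provable in $\FL_R$ if and only if it is valid in $\Q(R)$.

To study proofs inside a set of formulas, we use maps that need not respect the connectives, in the tradition of Sch\"utte's semivaluations \cite{Schutte}.

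\begin{definition}[Valuations]
Let $S$ be a set of formulas closed under subformulas. A \emph{valuation} is any map $g$ from $S$ to an FL-algebra. We write $g(\Gamma)$ for the product of the values of the formulas of $\Gamma$, and put $g(\Pi)=0$ for an empty succedent. The sequent $\Gamma\Ra\Pi$ is \emph{true under $g$} if $g(\Gamma)\le g(\Pi)$. We say that $g$ is \emph{exact} at $A\circ B$ if $g(A\circ B)=g(A)\circ g(B)$, and at a constant if it gives that constant its usual value. Valuations are ordered pointwise.
\end{definition}

\begin{lemma}[Local soundness]\label{l:local}
Let $g$ be a valuation of $S$ in an algebra of $\Q(R)$. The following inferences, when inside $S$, preserve truth under $g$:
\begin{enumerate}
\item identity axioms, cuts and instances of rules of $R$;
\item logical rules, when $g$ is exact at the principal formula;
\item $(\wedge\mathrm l)$ when $g(A_1\wedge A_2)\le g(A_i)$, and $(\vee\mathrm r)$ when $g(A_i)\le g(A_1\vee A_2)$;
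\item $(\ld\mathrm l)$ when $g(A)g(A\ld B)\le g(B)$, and $(/\mathrm l)$ when $g(B/A)g(A)\le g(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a rule of $R$, apply its quasi-equation to the values of the expressions that instantiate its metavariables. The other cases follow from monotonicity and residuation.
\end{proof}

\section{$\mathcal N_2$-equations and completions}\label{s:n2}

\subsection{The class $\mathcal N_2$}

Given words of formulas $l=L_1\dots L_s$ and $r=R_1\dots R_t$, possibly empty, we write $l\ld C/r$ for the formula obtained by dividing $C$ on the left by $L_1,\dots,L_s$, and then on the right by $R_t,\dots,R_1$, one at a time. Thus $x\le l\ld C/r$ if and only if $l\,x\,r\le C$.

Up to equivalence, the $\mathcal N_2$-equations of \cite{CGT} are the finite conjunctions of inequations of the following form, which we take as the definition.

\begin{definition}[$\mathcal N_2$-equations and clauses]
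An \emph{$\mathcal N_2$-equation} is an inequation
\[
\eps:\qquad \alpha_1\cdots\alpha_m\le\beta
\]
in which $\beta$ is $0$ or a join of words of variables, and each $\alpha_i$ is a meet of formulas $l\ld z/r$, where $l,r$ are words of variables and $z$ is a variable or $0$. Each such conjunct of $\alpha_i$ gives a \emph{clause} $(l,i,r,z)$. It is a \emph{$0$-clause} if $z=0$, and a \emph{proper clause} otherwise.
\end{definition}

\noindent An equation in the language of residuated lattices has no $0$-clause. We write $\V(E)$ for the variety of FL-algebras defined by a set $E$ of equations. We call $\FL_R$ a \emph{structural calculus for $E$} if it proves exactly the sequents valid in $\V(E)$. This is weaker than asking that $\Q(R)=\V(E)$.

A structural quasi-equation is \emph{acyclic} if there is no directed cycle in the graph that has an edge from $x$ to $y$ whenever a premise has $x$ on its left and $y$ on its right. The calculus $\FL_R$ is \emph{strongly analytic} if, for every cut-closed set of sequents made of variables, every sequent derivable from that set has a cut-free derivation from it with the subformula property.

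\begin{theorem}[Ciabattoni, Galatos and Terui \cite{CGT}]\label{t:cgt}
For a set $E$ of $\mathcal N_2$-equations, the following are equivalent:
\begin{enumerate}
\item $E$ is equivalent to a set of acyclic structural quasi-equations;
\item $\V(E)$ is closed under MacNeille completions;
\item every member of $\V(E)$ embeds in a complete member of $\V(E)$;
\item $\V(E)=\Q(R)$ for some $R$ such that $\FL_R$ is strongly analytic.
\end{enumerate}
In that case, the rules in \textup{(4)} can be chosen so that every metavariable of a premise occurs on the same side of the conclusion.
\end{theorem}

\noindent The last sentence holds for the \emph{analytic rules} constructed in \cite{CGT}. The resulting calculus has the signed subformula property.

\subsection{Unfoldings and boundedness}

The proper clauses of $\eps$ can be read as the productions of a context-free grammar. Take fresh variables $a_1,\dots,a_m$, and define for each variable $z$ of $\eps$
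\[
z^{(0)}=z,\qquad
z^{(n+1)}=z^{(n)}\vee\bigvee_{(l,i,r,z)} l^{(n)}\,a_i\,r^{(n)} .
\]
The join ranges over the clauses that end in $z$, and $w^{(n)}$ is the result of replacing each variable $y$ of $w$ by $y^{(n)}$.

\begin{definition}[Unfoldings]
The \emph{$n$-th unfolding} of $\eps$ is the equation
\[
\eps_n:\qquad
\prod_{i=1}^m\Big(a_i\wedge\bigwedge_{(l,i,r,0)} l^{(n)}\ld 0/r^{(n)}\Big)\le\beta^{(n)} .
\]
We say that $\eps$ is \emph{bounded} in a class of algebras if some $\eps_n$ is valid in that class.
\end{definition}

\begin{lemma}[Unfoldings and completions]\label{l:unfold}
The equation $\eps_n$ is equivalent to the quasi-equation
\[
q_n:\qquad
l^{(n)}a_i\,r^{(n)}\le 0\ \text{ for all $0$-clauses }(l,i,r,0)
\quad\Longrightarrow\quad a_1\cdots a_m\le\beta^{(n)} .
\]
It implies $\eps$, and it is preserved by MacNeille completions.
\end{lemma}

\begin{proof}
Under the premises of $q_n$, the $i$-th factor of $\eps_n$ equals $a_i$. So $\eps_n$ implies $q_n$. Conversely, let $a_i'\le a_i$ be the value of that factor. The terms $z^{(n)}$ are monotone, so the premises of $q_n$ hold with $a_i'$ in place of $a_i$. Its conclusion gives $\eps_n$, again by monotonicity.

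To derive $\eps$, put $a_i=\alpha_i$ in $q_n$. Then $z^{(n)}=z$ for all $z$, and the premises hold.

By distributing over joins, $\eps_n$ becomes an $\mathcal N_2$-equation and the premises of $q_n$ become inequations between words and $0$. If $\beta\neq0$, replace $\beta^{(n)}$ in $q_n$ by a fresh variable $u$, and add a premise $w\le u$ for each word $w$ of $\beta^{(n)}$. We obtain an equivalent acyclic quasi-equation, and Theorem~\ref{t:cgt} applies.
\end{proof}

\noindent When no unfolding holds, compactness gives one algebra in which they all fail, as in the classical boundedness argument for inductive definitions \cite{BM}. For a family $p=(p_z)$, we write $w(p)$ for the result of replacing each variable $z$ of $w$ by $p_z$.

\begin{lemma}[Limit counter-model]\label{l:limit}
Suppose that $\eps$ is not bounded in $\Q(R)$. Then there are an $\aleph_1$-saturated algebra $\bA\in\Q(R)$ and elements $\bar a_i,\bar z,\bar p_z$ of $\bA$ with the following properties, where $\bar z^{(k)}$ is the value of $z^{(k)}$ at these elements:
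\begin{itemize}
\item[(P1)] $\bar z^{(k)}\le\bar p_z$ for all $z$ and $k$;
\item[(P2)] $l(\bar p)\,\bar a_i\,r(\bar p)\le0$ for all $0$-clauses $(l,i,r,0)$;
\item[(P3)] $\bar a_1\cdots\bar a_m\not\le\beta(\bar p)$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $n$, choose an assignment refuting $q_n$ in some $\bA_n\in\Q(R)$. Let $\bA$ be a non-principal ultraproduct of the $\bA_n$. It belongs to $\Q(R)$ and is $\aleph_1$-saturated \cite[Theorem 6.1.1]{CK}. The assignments give $\bar a_i$ and $\bar z$. Let $\bar p_z$ be the class of the sequence whose $n$-th term is the value of $z^{(n)}$ in $\bA_n$. The three properties follow from \L o\'s's theorem, since $z^{(k)}\le z^{(n)}$ for $k\le n$.
\end{proof}

\section{Toward boundedness}\label{s:toward}

\subsection{On cyclic rules}

Consider the equation $x\ld x\le1$ of integrally closed residuated lattices. It corresponds to the rule
\[
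\frac{X,\Gamma\Ra X\qquad\Sigma,\Delta\Ra\Pi}{\Sigma,\Gamma,\Delta\Ra\Pi},
\]
which asks for a formula $X$ invariant under $\Gamma$. For the sequent $x\ld x\Ra1$, the invariant $x$ is a subformula. But the equation also implies
\[
\big(x_1\ld(x_1\vee x_2)\big)\wedge\big(x_2\ld(x_2\vee x_3)\big)\wedge\big(x_3\ld(x_3\vee x_1)\big)\Ra1,
\]
and here the natural invariant $x_1\vee x_2\vee x_3$ is not a subformula.

We shall scatter the variables of an arbitrary equation in the same way. The difficulty is that we know nothing about $R$. Its rules could use any of the new subformulas, and in particular the residuals, as invariants. For this reason we work with valuations in an algebra of $\Q(R)$, under which all the rules of $R$ are sound. Some joins then cannot be exact, and we recover $(\vee\mathrm l)$ by passing from one valuation to another.

\subsection{The scattered sequent}

Fix an $\mathcal N_2$-equation $\eps$. Let $c$ be its number of clauses, and let $d\ge1$ bound the length of $lr$ in all of them. Choose $n\ge1$ so large that $2^n\ge cM^d$, where $M=2n(d+1)$.

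For each variable $z$ of $\eps$, take fresh variables $p_z,z_1,\dots,z_M$. The formulas $\hat z_j=p_z\wedge z_j$ are the \emph{pieces} of $z$. An \emph{instance} $\iota$ consists of a proper clause $(l,i,r,z)$ together with words $l_\iota,r_\iota$, obtained from $l,r$ by replacing each occurrence of a variable by one of its pieces. We call $i$ the \emph{factor} and $z$ the \emph{target} of $\iota$. There are at most $cM^d$ instances.

Split $\{1,\dots,M\}$ into $n$ pairs of blocks of size $d+1$. Choosing one block in each pair gives $2^n$ subsets. We assign distinct such subsets $J_\iota$ to the instances. They all have the same size, and
\begin{equation}\label{e:design}
|J_\iota|>d,\qquad |J_\iota\setminus J_\kappa|>d\quad\text{for }\iota\ne\kappa .
\end{equation}

The \emph{head} $H_\iota$ of an instance with target $z$ is the join of the $\hat z_j$ for $j\in J_\iota$, in increasing order and bracketed to the left. Its proper subformulas that are joins are called \emph{partial joins}. Distinct instances have distinct heads, and no head is a partial join. The \emph{$\iota$-residuals} are the formulas $l'\ld H_\iota/r'$ met in the construction of $l_\iota\ld H_\iota/r_\iota$, including $H_\iota$ itself. Here $l'$ is a prefix of $l_\iota$ and $r'$ is a suffix of $r_\iota$.

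\begin{definition}[Scattered sequent]
For $1\le i\le m$, let
\[
\alpha_i^*=(\cdots((a_i\wedge C_1)\wedge C_2)\cdots)\wedge C_s .
\]
The $C_j$ are the formulas $l_\iota\ld H_\iota/r_\iota$, for the instances with factor $i$, and the formulas $l(p)\ld0/r(p)$, for the $0$-clauses $(l,i,r,0)$. The \emph{segments} of $\alpha_i^*$ are $a_i$, $a_i\wedge C_1$, \dots, $\alpha_i^*$. The \emph{scattered sequent} of $\eps$ is
\[
s_\eps:\qquad\alpha_1^*,\dots,\alpha_m^*\Ra\beta(p).
\]
\end{definition}

\begin{lemma}[Validity]\label{l:valid}
The sequent $s_\eps$ is valid in every FL-algebra that satisfies $\eps$.
\end{lemma}

\begin{proof}
Let $\sigma$ substitute $\hat z_1\vee\dots\vee\hat z_M$ for each $z$, so that $\sigma z\le p_z$. For a proper clause $(l,i,r,z)$, with $\iota$ ranging over its instances, we have
\[
(\sigma l)\,\alpha_i^*\,(\sigma r)=\bigvee_\iota l_\iota\,\alpha_i^*\,r_\iota\le\bigvee_\iota H_\iota\le\sigma z .
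\]
For a $0$-clause, $(\sigma l)\alpha_i^*(\sigma r)\le l(p)\alpha_i^*r(p)\le0$. Hence $\alpha_i^*\le\sigma\alpha_i$, and $\eps$ gives $\alpha_1^*\cdots\alpha_m^*\le\sigma\beta\le\beta(p)$.
\end{proof}

\begin{definition}[Fixed and mobile formulas]
The \emph{fixed} formulas are the segments, the variables $p_z$, and the subformulas of $\beta(p)$ and of the formulas $l(p)\ld0/r(p)$ above. The \emph{mobile} formulas are the variables $z_j$, the pieces, the partial joins and the $\iota$-residuals for all $\iota$. We write $S_\eps$ for the set of all these formulas.
\end{definition}

\noindent The two kinds are disjoint. The set $S_\eps$ is finite, is closed under subformulas and contains the formulas of $s_\eps$.

\subsection{On the left rule for joins}

Let $\bA\in\Q(R)$, and choose elements $\bar a_i$ and $b_z$ of $\bA$. For each variable $z$ of $\eps$, let $X_z$ be a set of elements below $b_z$ that is closed under binary joins. For a word of variables $w=y_1\dots y_s$, let $X(w)$ be the set of products $x_1\cdots x_s$ with $x_j\in X_{y_j}$. For the empty word, this set is $\{1\}$.

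\begin{definition}[Stable families and positions]
The family $(X_z)$ is \emph{stable} if, for each proper clause $(l,i,r,z)$, each prefix $l'$ of $l$ and each suffix $r'$ of $r$,
\[
y\vee u'\,(u\ld y/v)\,v'\in X_z
\qquad\text{for all } y\in X_z,\ u,u'\in X(l'),\ v,v'\in X(r').
\]
A \emph{position} is a valuation $h$ of $S_\eps$ in $\bA$ such that:
\begin{itemize}
\item $h(a_i)=\bar a_i$, $h(p_z)=b_z$ and $h(z_j)\in X_z$;
\item if $\iota$ has target $z$, then $h(H_\iota)\in X_z$, and $h(z_j)\le h(H_\iota)$ for all $j\in J_\iota$;
\item $h$ is exact at all formulas other than variables and heads.
\end{itemize}
\end{definition}

\noindent A position is determined by its values on the variables $z_j$ and on the heads. It satisfies $h(\hat z_j)=h(z_j)$.

\begin{lemma}[Raising]\label{l:raise}
If $(X_z)$ is stable, then every sequent that has an $\FL_R$-proof inside $S_\eps$ is true under every position.
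\end{lemma}

\begin{proof}
We argue by induction on the proof. By Lemma~\ref{l:local}, only $(\vee\mathrm l)$ with a head $H_\iota$ as principal formula needs attention. Let $z$ be the target of $\iota$, and let $\Sigma,H_\iota,\Delta\Ra\Pi$ be the conclusion. Partial joins are exact, so the induction hypothesis gives
\begin{equation}\label{e:pieces}
h(\Sigma)\,h(z_j)\,h(\Delta)\le h(\Pi)\qquad\text{for all positions $h$ and all } j\in J_\iota .
\end{equation}
We deduce from \eqref{e:pieces} alone that the conclusion is true under all positions. The value of a segment is the meet of the values of its conjuncts, which can be treated one at a time. So we may assume that $\Pi$ is not a segment, unless it is some $a_i$.

Choose $j\in J_\iota$ as follows.
\begin{itemize}
\item If $\Pi$ is empty or fixed, take any $j$.
\item If $\Pi$ is a mobile variable, a piece or a partial join, it contains fewer than $|J_\iota|$ indices. Take $j$ different from them.
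\item If $\Pi$ is a $\kappa$-residual, take $j$ different from the at most $d$ indices in $l_\kappa r_\kappa$, and outside $J_\kappa$ if $\kappa\neq\iota$. This is possible by \eqref{e:design}.
\end{itemize}
Given a position $h$, we define a position $h'$. Put $h'(z_j)=h(H_\iota)$, and keep the values of the other variables. For each instance $\kappa$, with target $y$, put
\[
h'(H_\kappa)=h(H_\kappa)\ \vee\bigvee_{k\in J_\kappa}h'(y_k)\ \vee\ \bigvee h'(l')\;h(l'\ld H_\kappa/r')\;h'(r'),
\]
where the last join ranges over the $\kappa$-residuals. This element lies in $X_y$, by stability and closure under joins. So $h'$ is a position.

We have $h\le h'$. For the residuals this is ensured by the last join, and for the other formulas it follows by monotonicity.

We also have $h'(\Pi)=h(\Pi)$. This is clear in the first two cases above. Suppose that $\Pi$ is a $\kappa$-residual. The pieces in $l_\kappa r_\kappa$ keep their values, so the last join in the definition of $h'(H_\kappa)$ is below $h(H_\kappa)$. So is the middle join, because either $j\notin J_\kappa$, or $\kappa=\iota$ and $h'(z_j)=h(H_\kappa)$. Hence $H_\kappa$ keeps its value, and so does $\Pi$.

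Applying \eqref{e:pieces} to $h'$, we obtain
\[
h(\Sigma)\,h(H_\iota)\,h(\Delta)\le h'(\Sigma)\,h'(z_j)\,h'(\Delta)\le h'(\Pi)=h(\Pi).\qedhere
\]
\end{proof}

\noindent To refute $s_\eps$ in the limit counter-model, we would like a stable family that contains the $\bar z^{(k)}$ and stays below the $\bar p_z$. But a residual $u\ld y/v$ can be much larger than $\bar a_i$, so stability may force the sets above the $\bar p_z$. The next section deals with this in three situations.

\section{Boundedness from the subformula property}\label{s:main}

\noindent In Subsections~\ref{ss:nozero} to~\ref{ss:signed}, we assume that $\eps$ is valid but not bounded in $\Q(R)$. We fix $\bA$, $\bar a_i$, $\bar z^{(k)}$ and $\bar p_z$ as in Lemma~\ref{l:limit}. By Lemma~\ref{l:valid}, $s_\eps$ is provable in $\FL_R$.

A valuation of $S_\eps$ in $\bA$ is \emph{refuting} if it sends every segment of $\alpha_i^*$ to $\bar a_i$, sends $p_z$ to $\bar p_z$, and is exact at the other fixed formulas. All refuting valuations agree on the fixed formulas. By (P3), $s_\eps$ is false under each of them.

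\subsection{Equations without $0$-clauses}\label{ss:nozero}

Suppose that $\eps$ has no $0$-clause. We apply the raising lemma with bounds much larger than the $\bar p_z$, and then make the residuals small by taking meets of positions.

Let $C$ be the subalgebra of $\bA$ generated by the $\bar a_i$, the $\bar z$ and the $\bar p_z$. It is countable, so by saturation it has an upper bound $b$ and a lower bound $b'$ in $\bA$. Put $X_z=C$ and $b_z=b$ for all $z$. This family is stable. For $k<n$, let $h_{k,n}$ be the position with
\[
h_{k,n}(z_j)=\bar z^{(k)},\qquad h_{k,n}(H_\iota)=\bar z^{(n)}\quad\text{when $\iota$ has target $z$.}
\]
If $\iota$ has factor $i$ and target $z$, then $h_{k,n}(l_\iota)\,\bar a_i\,h_{k,n}(r_\iota)\le\bar z^{(k+1)}\le\bar z^{(n)}$. So $h_{k,n}$ sends the segments of $\alpha_i^*$ to $\bar a_i$. As there is no $0$-clause, the other fixed formulas are monotone in the variables $p_z$. Therefore
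\begin{equation}\label{e:fixed}
\text{every refuting valuation is below $h_{k,n}$ on the fixed formulas.}
\end{equation}

\begin{definition}[Tame and good valuations]
A refuting valuation $g$ is \emph{tame} if, for all sufficiently large $k$, there is $n>k$ with $g\le h_{k,n}$. It is \emph{good} if it is tame and makes true every sequent that has a mobile succedent and a proof inside $S_\eps$.
\end{definition}

\begin{lemma}[Cofinality]\label{l:cofinal}
Every tame valuation is below a good one. In particular, good valuations exist.
\end{lemma}

\begin{proof}
Let $f$ be tame. Choose $k_0$ and, for each $k\ge k_0$, a position $h_k=h_{k,n(k)}$ above $f$. We look for a refuting valuation $g$ such that:
\begin{itemize}
\item $f\le g\le h_k$ for all $k\ge k_0$;
\item $g(\Gamma)\le g(A)$ whenever $A$ is mobile and $\Gamma\Ra A$ has a proof inside $S_\eps$.
\end{itemize}
These are countably many first-order conditions, with countably many parameters, on the finitely many values of $g$ at mobile formulas. By saturation, it is enough to satisfy any finite number of them.

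For $K\ge k_0$, let $g_K$ be the refuting valuation that equals $h_{k_0}\wedge\dots\wedge h_K$ on mobile formulas. Then $f\le g_K$, and $g_K\le h_k$ for $k_0\le k\le K$ by \eqref{e:fixed}. If $\Gamma\Ra A$ is as above, Lemma~\ref{l:raise} gives
\[
g_K(\Gamma)\le h_k(\Gamma)\le h_k(A)\qquad(k_0\le k\le K),
\]
and hence $g_K(\Gamma)\le g_K(A)$. So any finite number of the conditions is satisfied by some $g_K$.

Finally, the refuting valuation that sends every mobile formula to $b'$ is tame.
\end{proof}

\begin{lemma}[Adequacy]\label{l:adequacy}
Every sequent that has a proof inside $S_\eps$ is true under every good valuation.
\end{lemma}

\begin{proof}
We argue by induction on the proof. Let $g$ be good. If the succedent $\Pi$ is mobile, the claim holds by definition. So assume that $\Pi$ is empty or fixed. Lemma~\ref{l:local} covers the identity axioms, the cuts, the rules of $R$, and the logical rules whose principal formula is a subformula of $\beta(p)$. Four cases remain.

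\begin{itemize}
\item The rule is $(\wedge\mathrm r)$ and introduces a segment of $\alpha_i^*$. The succedent of its left premise is a shorter segment. Both segments have the value $\bar a_i$.

\item The rule is $(\wedge\mathrm l)$. We need $g(A_1\wedge A_2)\le g(A_e)$ for $e=1,2$. If $A_e$ is mobile, this holds because $A_1\wedge A_2\Ra A_e$ has a proof inside $S_\eps$. If $A_e$ is a segment, the two values are equal. Otherwise $A_1\wedge A_2$ is a piece $\hat z_j$ and $A_e=p_z$. By tameness and (P1), $g(\hat z_j)\le\bar z^{(k)}\le\bar p_z$ for some $k$.

\item The rule is $(\ld\mathrm l)$, with principal formula $A\ld B$. Then $B$ is mobile, and $A,A\ld B\Ra B$ has a proof inside $S_\eps$. So this sequent is true under $g$, and Lemma~\ref{l:local} applies. The rule $(/\mathrm l)$ is symmetric.

\item The rule is $(\vee\mathrm l)$, and its principal formula $J$ is a head or a partial join. Let $\Sigma,J,\Delta\Ra\Pi$ be the conclusion. The right premise has the form $\Sigma,\hat z_j,\Delta\Ra\Pi$. By tameness, $g(J)\le\bar z^{(n)}$ for some $n$. Let $f$ agree with $g$, except that $f(\hat z_j)=g(\hat z_j)\vee g(J)$. Then $f$ is tame, since $h_{k,n'}(\hat z_j)=\bar z^{(k)}\ge\bar z^{(n)}$ for $k\ge n$. By Lemma~\ref{l:cofinal}, there is a good $g'\ge f$. The induction hypothesis for $g'$ gives
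\[
g(\Sigma)\,g(J)\,g(\Delta)\le g'(\Sigma)\,g'(\hat z_j)\,g'(\Delta)\le g'(\Pi)=g(\Pi).\qedhere
\]
\end{itemize}
\end{proof}

\noindent Good valuations exist and falsify $s_\eps$. So $s_\eps$ has no proof inside $S_\eps$, and we have proved the following.

\begin{proposition}\label{p:nozero}
If $\FL_R$ has the subformula property, then every $\mathcal N_2$-equation without $0$-clauses that is valid in $\Q(R)$ is bounded in $\Q(R)$.
\end{proposition}

\subsection{The commutative case}\label{ss:comm}

We now allow $0$-clauses, and suppose that $\bA$ is commutative. We refine $\eps$ so that a stable family exists below the $\bar p_z$. The refinement and the pumping argument are those of the proof of Parikh's theorem \cite{Parikh}.

Let $Z$ be the set of variables of $\eps$. A \emph{tree with root $z$} is either a single node labelled $z$, of value $\bar z$, or a node labelled $z$ equipped with a proper clause $(l,i,r,z)$ and with one subtree for each letter of $lr$, having that letter as root. In the second case, its value is the product of $\bar a_i$ and the values of the subtrees. The value of a tree with root $z$ is below some $\bar z^{(k)}$, hence below $\bar p_z$.

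The \emph{sort} of a tree is the pair $(z,U)$ formed by its root and the set of all its labels. Only pairs that arise in this way are called sorts. A \emph{$U$-pump} is a tree with labels in $U$ in which one leaf, with the same label as the root, is a hole of value $1$. Put $N=|Z|^2$. For a sort $\sigma=(z,U)$, let $f_\sigma$ be the join of the values of the trees of sort $\sigma$ and height at most $N$. Let $w_U$ be the join of $1$ and the values of the $U$-pumps of height at most $N$. Both joins are finite, and the next proof shows that the first is non-empty.

\begin{lemma}[Pumping]\label{l:pump}
Let $\sigma=(z,U)$ be a sort. The value of each tree of sort $\sigma$ is below $f_\sigma w_U^{\,n}$ for some $n$. Moreover, $f_\sigma w_U^{\,n}\le\bar p_z$ for all $n$.
\end{lemma}

\begin{proof}
Consider a tree of sort $\sigma$ and height greater than $N$. Among the last $N+1$ nodes of a longest branch, some label $y$ occurs at least $|Z|+1$ times. The parts between consecutive occurrences give $|Z|$ disjoint $U$-pumps of height at most $N$. Mark one node of the tree for each label in $U\setminus\{y\}$. One of the pumps contains no marked node, and deleting it leaves a smaller tree of sort $\sigma$. By commutativity, the old value is the new one multiplied by the value of the pump. The first claim follows by induction on the size of the tree.

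Conversely, any $U$-pump can be inserted in any tree of sort $\sigma$, without changing the sort. So $f_\sigma w_U^{\,n}$ is a join of values of trees with root $z$.
\end{proof}

We define an $\mathcal N_2$-equation $\eps^\sharp$ whose variables are the sorts. A \emph{lift} of a word over $Z$ replaces each occurrence of a variable $z$ by some sort $(z,U)$. Each clause $(l,i,r,z)$ of $\eps$, together with lifts $l^\sharp$ of $l$ and $r^\sharp$ of $r$, gives a clause $(l^\sharp,i,r^\sharp,\sigma)$ of $\eps^\sharp$. If $z=0$, then $\sigma=0$. Otherwise $\sigma=(z,U)$, where $U$ is the union of $\{z\}$ and the sets that occur in $l^\sharp r^\sharp$. This pair is a sort. The right-hand side $\beta^\sharp$ is $0$ if $\beta=0$, and otherwise the join of all lifts of the words of $\beta$.

Substituting $\bigvee_U(z,U)$ for each $z$ and distributing shows that $\eps$ implies $\eps^\sharp$. So $s_{\eps^\sharp}$ is provable in $\FL_R$.

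\begin{lemma}\label{l:comm}
The sequent $s_{\eps^\sharp}$ has no proof inside $S_{\eps^\sharp}$.
\end{lemma}

\begin{proof}
For $\sigma=(z,U)$, put $b_\sigma=\bar p_z$ and
\[
X_\sigma=\{x\mid f_\sigma\le x\le f_\sigma w_U^{\,n}\text{ for some }n\}.
\]
This set is closed under joins because $w_U\ge1$. It is bounded by $b_\sigma$ by Lemma~\ref{l:pump}.

We check stability for a proper clause of $\eps^\sharp$ that ends in $\sigma=(z,U)$. Every other sort $\tau=(z',U')$ in the clause has $U'\subseteq U$, so $w_{U'}\le w_U$. Hence for $x,x'\in X_\tau$ there is $n$ with $x'\le f_\tau w_U^{\,n}\le x\,w_U^{\,n}$. With the notation of the definition of stability, commutativity gives $u'v'\le uv\,w_U^{\,n}$ for some $n$. Therefore
\[
y\ \le\ y\vee u'(u\ld y/v)v'\ \le\ y\,w_U^{\,n},
\]
and the middle element lies in $X_\sigma$.

Consider the position $h$ that gives the value $f_\sigma$ to the variables $\sigma_j$, and the value $f_\sigma w_U^{\,n}$ to the heads with target $\sigma=(z,U)$. If $\iota$ has factor $i$ and target $\sigma$, then $h(l_\iota)\,\bar a_i\,h(r_\iota)$ is a finite join of values of trees of sort $\sigma$. By Lemma~\ref{l:pump}, we can choose $n$ so that it is below $h(H_\iota)$ for all $\iota$. Together with (P2), this shows that the $i$-th formula of the antecedent of $s_{\eps^\sharp}$ has the value $\bar a_i$. The succedent has the value $\beta(\bar p)$. By (P3), the sequent is false under $h$, and Lemma~\ref{l:raise} applies.
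\end{proof}

\noindent This proves our second boundedness result.

\begin{proposition}\label{p:comm}
If $\FL_R$ has the subformula property and the members of $\Q(R)$ are commutative, then every $\mathcal N_2$-equation valid in $\Q(R)$ is bounded in $\Q(R)$.
\end{proposition}

\subsection{The signed case}\label{ss:signed}

When signs are respected, the residuals of $s_\eps$ never occur as succedents. We can then give them small values directly, with no hypothesis on $\eps$ or on $\bA$.

\begin{proposition}\label{p:signed}
If $\FL_R$ has the signed subformula property, then every $\mathcal N_2$-equation valid in $\Q(R)$ is bounded in $\Q(R)$.
\end{proposition}

\begin{proof}
We keep the limit counter-model. Let $k$ assign a natural number to each variable $z_j$, and let $K$ be its maximum. Define a refuting valuation $g_k$ as follows. It sends $z_j$ to $\bar z^{(k(z_j))}$, and is exact at pieces and partial joins. If $\iota$ has factor $i$ and target $z$, it sends $H_\iota$ to $\bar z^{(K+1)}$. On the other $\iota$-residuals, it is given by
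\[
g_k(l'\ld H_\iota/r')=g_k(l'')\,\bar a_i\,g_k(r''),\qquad\text{where } l_\iota=l'l''\text{ and } r_\iota=r''r'.
\]
The valuation $g_k$ is monotone in $k$.

Take a proof of $s_\eps$ that respects signs. Its succedents are empty, variables, pieces or subformulas of $\beta(p)$. We show by induction that all its sequents are true under all $g_k$, which contradicts (P3).

The principal formulas of right rules are exact. The inequalities of Lemma~\ref{l:local} for $(\ld\mathrm l)$ and $(/\mathrm l)$ follow from the definition and from $g_k(l_\iota)\,\bar a_i\,g_k(r_\iota)\le\bar z^{(K+1)}$. For $(\wedge\mathrm l)$, each conjunct of $\alpha_i^*$ has a value above $\bar a_i$, by the same facts and by (P2).

There remains $(\vee\mathrm l)$, with conclusion $\Sigma,H_\iota,\Delta\Ra\Pi$. Let $z$ be the target of $\iota$. Since $|J_\iota|\ge2$, there is $j\in J_\iota$ such that $z_j$ does not occur in $\Pi$. Let $k'$ agree with $k$, except that $k'(z_j)=K+1$. Then $g_k\le g_{k'}$, $g_{k'}(\hat z_j)=g_k(H_\iota)$ and $g_{k'}(\Pi)=g_k(\Pi)$. So the truth under $g_{k'}$ of the premise whose disjunct contains $\hat z_j$ gives the truth of the conclusion under $g_k$.
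\end{proof}

\subsection{Semantic characterization of the subformula property}

\begin{theorem}\label{t:main}
For every set $E$ of $\mathcal N_2$-equations, the following are equivalent:
\begin{enumerate}
\item $\V(E)$ is closed under MacNeille completions;
\item $\V(E)=\Q(R)$ for some $R$ such that $\FL_R$ is strongly analytic;
\item every equation of $E$ is bounded in $\V(E)$;
\item some structural calculus for $E$ has the signed subformula property.
\end{enumerate}
Suppose moreover that $\V(E)$ is commutative, or that each equation of $E$ with a $0$-clause is by itself preserved by MacNeille completions. Then these conditions are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{4}
\item some structural calculus for $E$ has the subformula property.
\end{enumerate}
In particular, all five conditions are equivalent when $E$ is in the language of residuated lattices.
\end{theorem}

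\begin{proof}
By Theorem~\ref{t:cgt}, (1) and (2) are equivalent and imply (4). If $\FL_R$ is a structural calculus for $E$, then $\Q(R)$ and $\V(E)$ satisfy the same equations. Unfoldings are equations, so Proposition~\ref{p:signed} shows that (4) implies (3). Under (3), Lemma~\ref{l:unfold} shows that $\V(E)$ is defined by unfoldings, and that these are preserved by MacNeille completions. This gives (1).

Clearly (4) implies (5). Assume (5) and the additional hypothesis. By Propositions~\ref{p:nozero} and~\ref{p:comm}, each equation of $E$ is bounded in $\V(E)$ or is itself preserved by MacNeille completions. Replacing each bounded equation by a valid unfolding gives (1), as before.
\end{proof}

\noindent For these varieties, a structural calculus with analytic cuts can therefore always be replaced by a cut-free one with the same theorems.

\begin{remark}[Integrally closed residuated lattices]
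Every unfolding of $x\ld x\le1$ is $a_1\le1$. The ordered group of integers satisfies $x\ld x\le1$ and $x/x\le1$, but it has elements above its unit. So no set of structural rules gives a calculus with the subformula property for integrally closed residuated lattices, or for the commutative ones. This extends the observation of \cite{GLM} from analytic rules to all structural rules.
\end{remark}

\section{Undecidability of the criterion}\label{s:undec}

\noindent We reduce the word problem of a group to the criterion of Theorem~\ref{t:main}. Rewriting is simulated by equations, and the simulation is shown to be faithful by means of an algebra of closed sets of words. This general method is familiar in substructural logic; see for instance \cite{CH}.

\subsection{The equations}

Fix a finitely presented group $G$ with undecidable word problem \cite{Novikov,Boone}. Present it as a monoid, with generators $a_2,\dots,a_{m-1}$ and rewrite rules $\lambda_e\to\rho_e$ for $1\le e\le t$, the converse of each rule being also a rule. Words in these generators are called \emph{plain}. A plain word equals $1$ in $G$ if and only if the empty word rewrites to it.

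Let $\Omega$ be the free monoid on $a_1,\dots,a_m$. We call $a_1$ the \emph{marker}. For a plain word $c$, put
\[
\langle c\rangle=a_1\cdots a_{m-1}\,c\,a_m .
\]
Let $W$ be the set of these words. It contains $w=a_1\cdots a_m$. For $x\in\Omega$ and a tuple $\vec b$ of $m$ elements of an algebra, $x(\vec b)$ denotes the value of $x$ when $a_i$ is sent to $b_i$.

\begin{lemma}[Equation of a regular language]\label{l:regular}
From a non-empty regular language $L\subseteq\Omega$ without the empty word, one can compute an $\mathcal N_2$-equation $\theta_L$, not containing $0$, with the following properties.
\begin{enumerate}
\item An FL-algebra satisfies $\theta_L$ if, for every tuple $\vec b$, the element $w(\vec b)$ is below a finite non-empty join of elements $x(\vec b)$ with $x\in L$.
\item In a complete FL-algebra that satisfies $\theta_L$, we have $w(\vec b)\le\bigvee_{x\in L}x(\vec b)$ for all $\vec b$.
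\end{enumerate}
\end{lemma}

\begin{proof}
Take a complete deterministic automaton for $L$, with initial state $q_0$, and a variable $z_q$ for each state. Let $\theta_L$ be $\alpha_1\cdots\alpha_m\le\beta$, where
\[
\alpha_i=z_{q_0a_i}\wedge\bigwedge_q z_q\ld z_{qa_i},\qquad\beta=\bigvee_{q\text{ final}}z_q .
\]
For (1), let $b_i$ be the value of $\alpha_i$. Then $x(\vec b)\le z_{q_0x}$ for every non-empty word $x$, so $x(\vec b)\le\beta$ for $x\in L$. For (2), let $z_q$ be the join of the $x(\vec b)$ with $x$ non-empty and $q_0x=q$. Then $b_i\le\alpha_i$ and $\beta=\bigvee_{x\in L}x(\vec b)$.
\end{proof}

Put $k=m+3$ and $P=x_1\cdots x_k$. Let $\rho_e(x)$ be $\rho_e$ with each $a_i$ replaced by $x_i$. For $1\le e\le t$, define
\begin{align*}
N_e&=x_1\cdots x_m\;\rho_e(x)\;x_{m+2}\,x_{m+3},\\
T_e&=x_1^{\,e}\,(x_1x_2)(x_1x_3)\cdots(x_1x_k)\,x_1^{\,t-e},
\end{align*}
and let $D$ be the set of the $t$ equations
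\[
\delta_e:\qquad P\le P^2\vee P^3\vee N_e\vee T_e .
\]
Each $\delta_e$ is an $\mathcal N_2$-equation, and is equivalent to an acyclic quasi-equation.

A tuple of words $\vec u=(u_1,\dots,u_k)$ is \emph{$e$-correct} if it has the form
\[
(a_1,\dots,a_{m-1},\,c',\,\lambda_e,\,c'',\,a_m)\qquad\text{with $c',c''$ plain.}
\]
In that case $P(\vec u)=\langle c'\lambda_ec''\rangle$ and $N_e(\vec u)=\langle c'\rho_ec''\rangle$. So $N_e$ performs a rewriting step. The word $T_e$ records the factorization used, and the powers of $P$ will prevent unwanted uses of $\delta_e$ inside a word.

Let $K$ be the set of the words $T_e(\vec u)$, for all $e$ and all $e$-correct $\vec u$. It is regular, and each of its words has exactly $n_0=t+k-1\ge5$ markers. For a plain word $v$, put
\[
L_v=\{\langle v\rangle\}\cup W^2\cup W^3\cup K,\qquad
Y_v=L_v\cup\{\langle c\rangle\mid c=v\text{ in }G\}.
\]
The language $L_v$ is regular, and an automaton for it can be computed from $v$.

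\subsection{Faithfulness of the encoding}

\begin{definition}[Closed sets]
A set $Y\subseteq\Omega$ is \emph{closed} if, for all $e$, all words $p,s$ and all tuples $\vec u$, it contains $p\,P(\vec u)\,s$ whenever it contains the four words
\[
p\,P(\vec u)^2s,\qquad p\,P(\vec u)^3s,\qquad p\,N_e(\vec u)\,s,\qquad p\,T_e(\vec u)\,s .
\]
\end{definition}

\begin{lemma}\label{l:closed}
The set $Y_v$ is closed.
\end{lemma}

\begin{proof}
Put $u=P(\vec u)$, and suppose that the four words are in $Y_v$. We may assume that $u$ is not empty. Every word of $Y_v$ begins with a marker. It has $1$, $2$, $3$ or $n_0$ markers, according as it lies in $W$, $W^2$, $W^3$ or $K$. We call \emph{blocks} the maximal marker-free factors, possibly empty, that follow the successive markers.

\smallskip
\emph{Case 1: $u$ contains no marker.} Then $pu^2s$ and $pu^3s$ have the same number of markers. They differ in one block, which is non-empty in both.

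Suppose that they are in $K$. The first non-empty block of a word of $K$ determines its index $e$, so the two words have the same index. The block in which they differ is then one of the two arbitrary plain blocks $c',c''$. Hence $pus\in K$.

Otherwise, both are products of the same number of words of $W$. Let $p'u^2s'\in W$ be the factor of $pu^2s$ that contains $u^2$. The letter $a_m$ occurs in it once, so $u$ is plain. The word $p'u$ is not a proper prefix of $a_1\cdots a_{m-1}$, because it is followed by a letter that it already contains. So the second copy of $u$ lies in the part $c$ of $p'u^2s'=\langle c\rangle$, and $p'us'\in W$. This settles the cases of two and three markers.

For one marker, let $\pi:\Omega\to G$ be the homomorphism that sends $a_1$ and $a_m$ to $1$ and the generators to themselves. A word $x\in W$ is in $Y_v$ if and only if $\pi(x)=\pi(\langle v\rangle)$. From $\pi(pu^2s)=\pi(pu^3s)$ we get $\pi(u)=1$. Hence $pus\in Y_v$.

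\smallskip
\emph{Case 2: $u$ contains $\mu\ge1$ markers.} Let $\nu\ge\mu$ be the number of markers of $pus$. Both $\nu+\mu$ and $\nu+2\mu$ belong to $\{1,2,3,n_0\}$. So $\nu+\mu\le3$, which gives $\mu=1$, and then $\nu=1$ because $n_0\ge5$. Thus $pu^2s\in W^2$. It follows that $p$ is empty and that $u$ and $us$ are in $W$. So $s$ is empty too.

If $u_1$ is empty, then $u=T_e(\vec u)\in Y_v$. Otherwise $u_1$ contains the only marker of $u$. Then $T_e(\vec u)$ has $n_0$ markers, so it equals $T_{e'}(\vec u\,')$ for some $e'$-correct tuple $\vec u\,'$. This word begins with two markers, so $u_1=a_1$. Its non-empty blocks have numbers between $e+1$ and $e+k-1$. Its blocks number $e'+1$ and $e'+k-1$ are $a_2$ and $a_m$. Hence $e=e'$ and $\vec u=\vec u\,'$. Now $N_e(\vec u)=\langle c'\rho_ec''\rangle$ is in $Y_v$, and therefore so is $u=\langle c'\lambda_ec''\rangle$.
\end{proof}

\begin{lemma}[Finite counter-models]\label{l:finite}
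Suppose that $v\ne1$ in $G$. For every $n$, some member of $\V(D\cup\{\theta_{L_v}\})$ has elements $\vec b$ and $y$ such that $w(\vec b)\not\le y$, and $x(\vec b)\le y$ for all $x\in L_v$ of length at most $n$.
\end{lemma}

\begin{proof}
Let $\Omega_n$ be the set of words of length at most $n$. It is closed, since $pus$ is no longer than $pu^2s$. Let $\mathcal C$ consist of $\Omega$ and the closed subsets of $\Omega_n$. This family is stable under intersections and under the operations $Y\mapsto\{x\mid pxs\in Y\}$. So its closure operator $\gamma$ is a nucleus on the powerset of $\Omega$. Hence $\mathcal C$ is a residuated lattice, with product $\gamma(YY')$ and join $\gamma(Y\cup Y')$ \cite[Chapter 3]{GJKO}. We choose $0$ arbitrarily.

The algebra satisfies $\delta_e$. Indeed, let $u_i\in Y_i\in\mathcal C$ for $1\le i\le k$. The value of the right-hand side at $Y_1,\dots,Y_k$ is a closed set that contains $P(\vec u)^2$, $P(\vec u)^3$, $N_e(\vec u)$ and $T_e(\vec u)$. So it contains $P(\vec u)$.

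For $\theta_{L_v}$, we use Lemma~\ref{l:regular}(1). Let $\vec Y\in\mathcal C^m$.
\begin{itemize}
\item If some $Y_i$ is empty, then so is $w(\vec Y)$.
\item Otherwise, suppose that $Y_i$ contains a non-empty word for some $1<i<m$. Take $x\in W^2$ with more than $n$ occurrences of $a_i$. Then $x(\vec Y)=\Omega$.
\item In the remaining case, $Y_2,\dots,Y_{m-1}$ contain just the empty word, and $w(\vec Y)=\langle v\rangle(\vec Y)$.
\end{itemize}

Finally, put $b_i=\gamma\{a_i\}$ and $y=Y_v\cap\Omega_n$, which is in $\mathcal C$ by Lemma~\ref{l:closed}. Then $x(\vec b)=\gamma\{x\}$, so $x(\vec b)\le y$ if and only if $x\in y$. Since $v\ne1$ in $G$, we have $w\notin Y_v$.
\end{proof}

\begin{theorem}\label{t:undec}
The following problems are undecidable for finite sets $E$ of $\mathcal N_2$-equations in the language of residuated lattices:
\begin{enumerate}
\item whether $\V(E)$ is closed under MacNeille completions;
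\item whether $E$ is equivalent to a set of acyclic structural quasi-equations;
\item whether some structural calculus for $E$ has the subformula property.
\end{enumerate}
They remain undecidable when all equations but one are fixed. They are recursively enumerable.
\end{theorem}

\begin{proof}
By Theorems~\ref{t:cgt} and~\ref{t:main}, the three problems are the same. They ask whether each equation of $E$ has an unfolding that follows from $E$, which is a recursively enumerable condition. For a plain word $v$, put $E_v=D\cup\{\theta_{L_v}\}$.

Suppose that $v=1$ in $G$. Take a rewriting sequence $c_0,\dots,c_n$ from the empty word to $v$. For each step, an instance of some $\delta_e$ gives
\[
\langle c_j\rangle\le\langle c_j\rangle^2\vee\langle c_j\rangle^3\vee\langle c_{j+1}\rangle\vee x_j'\qquad\text{with }x_j'\in K .
\]
So $D$ implies that $w$ is below a finite join of words of $L_v$. By Lemma~\ref{l:regular}(1), $\V(E_v)=\V(D)$. This variety is closed under MacNeille completions by Theorem~\ref{t:cgt}.

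Suppose that $v\neq1$ in $G$. A non-principal ultraproduct of the algebras of Lemma~\ref{l:finite} belongs to $\V(E_v)$. It has elements $\vec b,y$ such that $x(\vec b)\le y$ for all $x\in L_v$, but $w(\vec b)\not\le y$. By Lemma~\ref{l:regular}(2), it embeds in no complete member of $\V(E_v)$.

Hence $\V(E_v)$ is closed under MacNeille completions if and only if $v=1$ in $G$.
\end{proof}

\section*{Perspectives}

\noindent For $\mathcal N_2$-varieties of residuated lattices and of commutative FL-algebras, a failure of closure under completions rules out every structural calculus with the subformula property. No algorithm detects all such failures. In particular, no terminating procedure can produce analytic rules for a finite set of $\mathcal N_2$-equations whenever they exist and report failure otherwise.

\medskip

\noindent We have not proved that conditions (4) and (5) of Theorem~\ref{t:main} are equivalent for non-commutative varieties with arbitrary $0$-clauses. The proof of Subsection~\ref{ss:nozero} breaks at \eqref{e:fixed}, because the value of $l(p)\ld0/r(p)$ decreases when the bounds are enlarged. The proof of Subsection~\ref{ss:comm} keeps the bounds, but needs commutativity to control the residuals.

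\medskip

\noindent Ciabattoni, Galatos and Terui extended their correspondence to hypersequent calculi and hypercompletions \cite{CGT2}, again with a strong form of cut elimination. It would be interesting to know whether scattered sequents can remove the assumptions there too.

\begin{thebibliography}{99}

\bibitem{BM} J.~Barwise and Y.~N.~Moschovakis. Global inductive definability. \emph{Journal of Symbolic Logic} 43 (1978), 521--534.

\bibitem{BJO} F.~Belardinelli, P.~Jipsen and H.~Ono. Algebraic aspects of cut elimination. \emph{Studia Logica} 77 (2004), 209--240.

\bibitem{Boone} W.~W.~Boone. The word problem. \emph{Annals of Mathematics} 70 (1959), 207--265.

\bibitem{CK} C.~C.~Chang and H.~J.~Keisler. \emph{Model Theory}. Third edition, North-Holland, 1990.

\bibitem{CH} K.~Chvalovsk\'y and R.~Hor\v{c}\'{\i}k. Full Lambek calculus with contraction is undecidable. \emph{Journal of Symbolic Logic} 81 (2016), 524--540.

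\bibitem{CGT} A.~Ciabattoni, N.~Galatos and K.~Terui. Algebraic proof theory for substructural logics: cut-elimination and completions. \emph{Annals of Pure and Applied Logic} 163 (2012), 266--290.

\bibitem{CGT2} A.~Ciabattoni, N.~Galatos and K.~Terui. Algebraic proof theory: hypersequents and hypercompletions. \emph{Annals of Pure and Applied Logic} 168 (2017), 693--737.

\bibitem{GJKO} N.~Galatos, P.~Jipsen, T.~Kowalski and H.~Ono. \emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}. Elsevier, 2007.

\bibitem{Gentzen} G.~Gentzen. Untersuchungen \"uber das logische Schlie{\ss}en. \emph{Mathematische Zeitschrift} 39 (1935), 176--210 and 405--431.

\bibitem{GLM} J.~Gil-F\'erez, F.~M.~Lauridsen and G.~Metcalfe. Integrally closed residuated lattices. \emph{Studia Logica} 108 (2020). arXiv:1902.08144.

\bibitem{Lambek} J.~Lambek. The mathematics of sentence structure. \emph{American Mathematical Monthly} 65 (1958), 154--170.

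\bibitem{Novikov} P.~S.~Novikov. On the algorithmic unsolvability of the word problem in group theory. \emph{Trudy Matematicheskogo Instituta imeni V.~A.~Steklova} 44 (1955).

\bibitem{Parikh} R.~J.~Parikh. On context-free languages. \emph{Journal of the ACM} 13 (1966), 570--581.

\bibitem{Schutte} K.~Sch\"utte. Syntactical and semantical properties of simple type theory. \emph{Journal of Symbolic Logic} 25 (1960), 305--326.

\bibitem{Terui} K.~Terui. Which structural rules admit cut elimination? An algebraic criterion. \emph{Journal of Symbolic Logic} 72 (2007), 738--754.

\end{thebibliography}

\end{document}
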